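\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The symmetric exclusion bridge]{Limit shape and front of the symmetric exclusion process conditioned to return to the step configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetric simple exclusion process on $\Zb$ which starts from the step configuration and is conditioned to be back in it at time $T$. We prove that on the scale $\sqrt T$ this bridge has a deterministic limit shape, and we identify it. The density at time $sT$ is the tail function of the difference between the minima of a two-sided three-dimensional Bessel process over two copies of $\Zb$ shifted by $s$. As a consequence, the maximal graph distance from the initial state is asymptotic to an explicit multiple of $T$. We also show that the rightmost particle lives on a larger scale and that its maximal position is asymptotic to $\sqrt{(T\log T)/2}$. These results settle two questions raised by Ferrari and Martin in 2012.
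\end{abstract}

\maketitle

\section{Introduction}

A transient Markov chain that is forced to return to its starting point may have to change its behaviour completely. Such bridges have been studied for random walks on groups \cite{BIK} and in random environments \cite{GP}. Ferrari and Martin \cite{FM}, following a suggestion of Benjamini, took up the problem for an interacting particle system.

Let $(\eta_t)_{t\geq0}$ be the symmetric simple exclusion process on $\Zb$, in which the contents of any two neighbouring sites are exchanged at rate one. It starts from the step configuration $O=\{\dots,-2,-1,0\}$. The objects of this paper are the return probability and the law of the bridge,
\[
Z_T=\Pb(\eta_T=O),\qquad \Qb_T=\Pb(\,\cdot\mid \eta_T=O).
\]
Let $M_t$ be the position of the rightmost particle, and let $\Delta_t$ be the least number of jumps that lead from $O$ to $\eta_t$. With our normalization of time the known results read as follows.

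\begin{theorem}[Theorems 3.4 and 3.5 in \cite{FM}]
For large $T$ the quantity $-T^{-1/2}\log Z_T$ lies between two positive constants. If $\alpha<3/(2\pi^2)$ and $\beta>1/2$, then $\Qb_T(\alpha T<\max_{t\le T}\Delta_t<\beta T)\to1$.
\end{theorem}

Two questions on the geometry of the bridge were left open in \cite[Section 5]{FM}. Question (iv) asks for the exact rate of growth of $\max_t\Delta_t$ and, more generally, whether the configuration at time $T/2$ has a deterministic asymptotic shape. Question (iii) asks how far the rightmost particle goes. The bounds indicated there have the different orders $\sqrt T$ and $\sqrt{T\log T}$. We answer both questions, with exact constants and at all intermediate times.

\begin{remark}
For the shape we replace the conditioning by an exponential penalization of the current and let the penalty tend to infinity. The optimal profile of the penalized process is built from the probabilities that a Gaussian random walk survives above a barrier of period two. The front is invisible at this level of precision. To locate it we remove one particle and study its motion given the paths of all the others.
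\end{remark}

\subsection{Comparison with the literature on current fluctuations}
The process is back in $O$ exactly when the net current through the bond $(0,1)$ vanishes, so the problem is one of large deviations. The dynamical large deviation principle goes back to Kipnis, Olla and Varadhan \cite{KOV}, and Sethuraman and Varadhan \cite{SV} obtained a variational formula for the current on $\Zb$. The generating function of the current was computed by Derrida and Gerschenfeld \cite{DG} and by Imamura, Mallick and Sasamoto \cite{IMS}. We use their result. It concerns the terminal time only and does not describe the trajectory.

In macroscopic fluctuation theory \cite{MFT} the optimal trajectory solves a forward--backward pair of nonlinear equations; see \cite{BCGJ} for the formulation as a Schr\"odinger problem. Mallick, Moriya and Sasamoto \cite{MMS} transformed this pair into the integrable AKNS system and computed the profiles at the initial and terminal times. The terminal one had been predicted in \cite{Gr}. For the bridge these two profiles are trivial, and the question is what happens between them. The linear equations in our Lemma \ref{lem:AB} are a form of the AKNS auxiliary problem at spectral parameter zero, so the integrable structure is that of \cite{MMS}. What we add is a probabilistic solution at all times, a proof that the particle system follows it, and the passage to the bridge. For the KPZ equation with weak noise a related programme was carried out in \cite{KL} and made rigorous by Tsai \cite{Ts}.

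The number $Z_T$ is also the imaginary-time return amplitude of a domain wall in the isotropic Heisenberg chain, which was studied by St\'ephan \cite{St}. For the anisotropic chain, where arctic curves appear, see also \cite{XXZ}.

The paper is organized as follows. Section \ref{sec:main} contains the statements. The shape is treated in Section \ref{sec:proofs} and the front in Section \ref{sec:front}. The functions that describe the optimal profile are studied in Sections \ref{sec:AB} and \ref{sec:GH}, and the key estimate is proved in Section \ref{sec:key}.

\section{Main Results}\label{sec:main}

\subsection{Notation and conventions}
We put $N=\sqrt T$. Limits are taken as $T\to\infty$ unless stated otherwise, and $c,C$ are positive constants which may change from line to line. Configurations are regarded as subsets of $\Zb$ or as their indicator functions. Let $K_t(i)$ be the number of particles strictly to the right of $i$ at time $t$, and put
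\[
Q=K_T(0),\qquad h^T(s,x)=N^{-1}K_{sT}(\lfloor xN\rfloor),\qquad s\in[0,1],\ x\in\Rb .
\]
For $\theta\in(0,1]$ we define
\[
d\Qb_T^\theta=\frac{(1-\theta)^Q}{\Eb[(1-\theta)^Q]}\,d\Pb,\qquad
\mu(\theta)=-\frac1{\sqrt\pi}\sum_{n\ge1}\frac{\theta^n}{n^{3/2}},
\]
with $0^0=1$. Thus $\Qb_T^1=\Qb_T$. Finally, $W$ is a Brownian motion with $W(0)=0$ and variance $2t$, and $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.

\subsection{Asymptotics of the return probability}
We begin with the normalizing constant of the bridge.

\begin{lemma}\label{lem:Z}
We have $\lim N^{-1}\log Z_T=\mu(1)=-\zeta(3/2)/\sqrt\pi=-1.47\ldots$
\end{lemma}

\begin{remark}
This value is not new. It is the end point of the formula of \cite{DG}, and it appears in \cite{St}. We include the short argument that justifies exchanging the limits $T\to\infty$ and $\theta\uparrow1$.
\end{remark}

\subsection{Limiting shape}
Let $(R(t))_{t\ge0}$ and $(R(-t))_{t\ge0}$ be independent standard three-dimensional Bessel processes started from $0$. Let $U$ be uniform on $[0,1]$ and independent of $R$. Define
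\begin{equation}\label{eq:D}
D_s=D_s^1=\sqrt2\,\Big(\min_{k\in\Zb}R(U+k+s)-\min_{k\in\Zb}R(U+k)\Big),\qquad s\in[0,1].
\end{equation}
For $\theta\in(0,1)$ let $\mathbf n$ be independent of $W$ with $\Pb(\mathbf n=n)=(1-\theta)\theta^n$, $n\ge0$, and define
\[
D_s^\theta=\min_{0\le k\le \mathbf n}W(k+s)-\min_{0\le k\le \mathbf n}W(k).
\]
In both cases we write
\[
\rho_\theta(s,x)=\Pb(D_s^\theta>x),\qquad h_\theta(s,x)=\int_x^\infty\rho_\theta(s,y)\,dy=\Eb\big[(D_s^\theta-x)^+\big].
\]

\begin{theorem}\label{thm:shape}
For every $\theta\in(0,1]$, and in particular for the bridge $\theta=1$,
\[
\sup_{s\in[0,1]}\ \sup_{x\in\Rb}\ \big|h^T(s,x)-h_\theta(s,x)\big|\longrightarrow0\qquad\text{in $\Qb_T^\theta$-probability.}
\]
\end{theorem}

\begin{theorem}\label{thm:dist}
In $\Qb_T$-probability, $\Delta_{sT}/T\to\frac12\Eb[D_s^2]$ uniformly in $s\in[0,1]$. The limit is concave in $s$ and symmetric about $1/2$, and
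\[
\frac1T\max_{t\le T}\Delta_t\longrightarrow\tfrac12\Eb\big[D_{1/2}^2\big]\qquad\text{in $\Qb_T$-probability.}
\]
\end{theorem}

\begin{remark}
These two theorems answer question (iv) of \cite{FM}. The jump rate there is $1/2$, so the duration of the bridge is $t=2T$. At time $t/2$ the number of particles to the right of $\beta\sqrt t$, divided by $\sqrt t$, converges to $\Eb[(D_{1/2}/\sqrt2-\beta)^+]$.
\end{remark}

\begin{remark}
The variable $\min_kR(U+k)$ was found by Asmussen, Glynn and Pitman \cite{AGP} as the limiting error made when the minimum of a Brownian motion is computed on a grid. Thus the shape of the bridge is the law of the difference between the errors of two shifted grids.
\end{remark}

\subsection{Limiting behaviour of the front}
The variable $D_s$ is unbounded for $0<s<1$, so the rightmost particle leaves the scale $\sqrt T$. The next result locates it and answers question (iii) of \cite{FM}.

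\begin{theorem}\label{thm:front}
For every $s\in(0,1)$ we have, in $\Qb_T$-probability,
\[
\frac{M_{sT}}{\sqrt{T\log T}}\longrightarrow\sqrt{2s(1-s)},\qquad
\frac{\max_{t\le T}M_t}{\sqrt{T\log T}}\longrightarrow\frac1{\sqrt2}.
\]
\end{theorem}

\begin{remark}
Without conditioning, $M_T/\sqrt{T\log T}\to\sqrt2$ by a theorem of Arratia \cite{Ar}. The front of the bridge therefore goes exactly half as far. In the asymmetric case it only reaches a distance of order $\log T$, see \cite{FM}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Useful facts and estimates}
We use the stirring construction. Each bond carries a Poisson clock of rate one, and when it rings the contents of its two sites are exchanged. Every content then performs a simple random walk $X$ which jumps to each neighbour at rate one. We need three known facts.

First, the process is symmetric with respect to counting measure, and it preserves the order in which $\eta\preceq\eta'$ means that $\eta'$ has at least as many particles as $\eta$ to the right of every site. Since $O$ is the smallest state, its transition probabilities satisfy
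\begin{equation}\label{eq:mono}
p_T(O,\eta)=p_T(\eta,O)\le Z_T ,
\end{equation}
see \cite[Lemma 2.4]{FM}.

Second, the number of particles of $\eta_t$ in any finite set is distributed as a sum of independent Bernoulli variables \cite{BBL,Li}. Letting the set increase to a half-line we get
\begin{equation}\label{eq:chernoff}
\Pb(K_t(i)\ge j)\le\big(e\,\Eb[K_t(i)]/j\big)^j,\quad j\ge1,\qquad \Eb[K_t(i)]=\Eb[(X_t-i)^+],
\end{equation}
where $X_0=0$. We also get that $\log\Eb[(1-\theta)^Q]$ is analytic in $|\theta|<1$, with $n$th Taylor coefficient bounded in modulus by $\Eb[Q]/n\le N/n$.

Third, this coefficient divided by $N$ converges to $-\pi^{-1/2}n^{-3/2}$ for every $n$; see \cite{DG} and \cite[Section 1.4]{IMS}. By dominated convergence,
\begin{equation}\label{eq:DG}
\lim N^{-1}\log\Eb[(1-\theta)^Q]=\mu(\theta),\qquad \theta\in(0,1).
\end{equation}

\begin{lemma}\label{lem:apriori}
There is a constant $y_0$, and for every $\eps>0$ there is $\delta>0$, such that for large $T$ each of the following events has $\Pb$-probability at least $1-e^{-4N}$.
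\begin{enumerate}
\item[(i)] For all $t\le T$ and $i\ge y_0N$, both $K_t(i)$ and $K_t(-i)-i$ are at most $30N^3/i^2$.
\item[(ii)] For all $|i|\le T$ and $t,t'\le T$ with $|t-t'|\le\delta T$, we have $|K_t(i)-K_{t'}(i)|\le\eps N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The count $K_t(i)$ changes only when the bond $(i,i+1)$ rings. After a stopping time this bond stays silent for one unit of time with probability $1/e$. At the cost of a factor $e$ it is therefore enough to bound the probability of a violation at integer times.

Let $y=i/N\in[1,N]$ and $t\le T+1$. An exponential moment with parameter $y/2N$ gives $\Eb[K_t(i)]\le2Ne^{-y^2/5}$. Take $j=\lfloor30N/y^2\rfloor+1$ in \eqref{eq:chernoff}. If $y\ge y_0$ and $y_0$ is large, then
\[
\Pb(K_t(i)\ge j)\le(y^2e^{-y^2/5})^j\le e^{-jy^2/6}\le e^{-5N}.
\]
We sum this over $i\le N^2$ and over integer $t$. For $i=\lfloor N^2\rfloor$ we have $j=1$, which takes care of all larger $i$. The quantity $K_t(-i)-i$ is the number of holes in $(-\infty,-i]$, and it is handled by the symmetry between particles and holes. This proves (i).

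For (ii) let $t_0$ be a multiple of $\delta T$ and $t_0\le t\le t_0+2\delta T+1$. Then $|K_t(i)-K_{t_0}(i)|$ is at most the number of stirring paths that are in $(-\infty,i]$ at time $t_0$ and in $(i,\infty)$ at time $t$, because equally many go the opposite way. This number has the law of $K_{t-t_0}(0)$, whose mean is at most $2\sqrt\delta N$. By \eqref{eq:chernoff} it exceeds $\eps N/2$ with probability at most $e^{-5N}$ if $\delta$ is small. A union bound finishes the proof.
\end{proof}

For $\varphi\in C_c^\infty((0,1)\times\Rb)$ we write
\[
\langle\pi,\varphi\rangle=\frac1N\int_0^1\sum_i\varphi(s,i/N)\,\eta_{sT}(i)\,ds .
\]
Double integrals are always over $[0,1]\times\Rb$. The next proposition is the key estimate and is proved in Section \ref{sec:key}. The lemma after it is proved in Section \ref{sec:AB}.

\begin{proposition}\label{prop:key}
For $\theta\in(0,1)$ and $\varphi\in C_c^\infty((0,1)\times\Rb)$,
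\begin{equation}\label{eq:key}
\limsup\frac1N\log\Eb\big[(1-\theta)^Qe^{N\langle\pi,\varphi\rangle}\big]\le\mu(\theta)+\iint\rho_\theta\varphi+\iint\frac{\varphi^2}{16\,\theta\, g_s\,g_{1-s}} .
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:D}
For $\theta\in(0,1)$ the variable $D_s^\theta$ is symmetric and $s\mapsto\Eb[(D_s^\theta)^2]$ is concave on $(0,1)$. As $\theta\uparrow1$, $D_s^\theta$ converges in law to $D_s$.
\end{lemma}

Since $1_{\{Q=0\}}\le(1-\theta)^Q$, we may let $\theta\uparrow1$ on the right of \eqref{eq:key}. Hence \emph{\eqref{eq:key} also holds for $\theta=1$.}

\subsection{Proof of Lemma \ref{lem:Z}}
The upper bound follows from $Z_T\le\Eb[(1-\theta)^Q]$ and \eqref{eq:DG}. For the lower bound put $z=1-\theta$. A configuration $\eta$ reachable from $O$ is determined by the symmetric difference $\eta\triangle O$. This set has $2Q$ elements, and
\begin{equation}\label{eq:area}
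\Delta=\sum_{i\in\eta\triangle O}|i-\tfrac12|=\sum_{i\in\Zb}\big(K(i)-i^-\big).
\end{equation}
On the event of Lemma \ref{lem:apriori}(i) we thus have $\Delta_T\le CN^2$. By \eqref{eq:mono}, for any $a>0$,
\[
\Eb[z^Q]-e^{-4N}\le Z_T\sum_{\eta:\,\Delta\le CN^2}z^{Q}
\le Z_T\,e^{aCN}\prod_{i\in\Zb}\big(1+\sqrt z\,e^{-a|i-1/2|/N}\big)\le Z_T\,e^{(aC+2\sqrt z/a)N}.
\]
Choose $a=z^{1/4}$. As $\mu(\theta)>-2$, \eqref{eq:DG} gives $\liminf N^{-1}\log Z_T\ge\mu(\theta)-Cz^{1/4}$. Now let $\theta\uparrow1$. \qed

\subsection{Proof of Theorem \ref{thm:shape}}
Fix $\theta\in(0,1]$. By \eqref{eq:DG} and Lemma \ref{lem:Z} the normalizing constant of $\Qb_T^\theta$ is $e^{N\mu(\theta)+o(N)}$. Applying \eqref{eq:key} to $a\varphi$, $a\in\Rb$, we obtain
\[
\limsup\frac1N\log\int\exp\Big(aN\Big(\langle\pi,\varphi\rangle-\iint\rho_\theta\varphi\Big)\Big)\,d\Qb^\theta_T\le C_\varphi a^2 .
\]
Markov's inequality with small $|a|$ shows that $\langle\pi,\varphi\rangle\to\iint\rho_\theta\varphi$ in $\Qb_T^\theta$-probability.

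The density of $\Qb_T^\theta$ is at most $e^{2N}$ for large $T$. So the events of Lemma \ref{lem:apriori} have $\Qb_T^\theta$-probability tending to one. Fix $s\in[0,1]$ and $x<x'$. Let $\varphi$ be the product of a probability density concentrated near $s$ and a smooth approximation of $1_{[x,x']}$. The process $s\mapsto D_s^\theta$ is continuous, for $\theta=1$ because $R$ is transient. Hence $\int_x^{x'}\rho_\theta(s,y)\,dy$ is continuous in $s$, and Lemma \ref{lem:apriori}(ii) yields
\[
h^T(s,x)-h^T(s,x')\longrightarrow\int_x^{x'}\rho_\theta(s,y)\,dy\qquad\text{in probability.}
\]
By Lemma \ref{lem:apriori}(i) we may let $x'\to\infty$. This gives $h^T(s,x)\to h_\theta(s,x)$ and
\begin{equation}\label{eq:tail}
0\le h_\theta(s,x)-x^-\le30/x^2,\qquad |x|\ge y_0 .
\end{equation}
Since $|h^T(s,x)-h^T(s,x')|\le|x-x'|+1/N$, Lemma \ref{lem:apriori}(ii) makes the convergence uniform on compact sets. Lemma \ref{lem:apriori}(i) and \eqref{eq:tail} extend it to $[0,1]\times\Rb$. \qed

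\subsection{Proof of Theorem \ref{thm:dist}}
By \eqref{eq:area}, Theorem \ref{thm:shape} and Lemma \ref{lem:apriori}(i), $\Delta_{sT}/T$ converges uniformly in $s$ to $V_1(s)$, where
\[
V_\theta(s)=\int_\Rb\big(h_\theta(s,x)-x^-\big)\,dx=\tfrac12\Eb\big[(D_s^\theta)^2\big].
\]
The last equality uses the symmetry of $D_s^\theta$. The function $V_1$ is continuous by \eqref{eq:tail}. The bound \eqref{eq:tail} does not depend on $\theta$, so Lemma \ref{lem:D} gives $V_\theta\to V_1$ as $\theta\uparrow1$. Hence $V_1$ is concave. Replacing $U$ by $U+s$ modulo one in \eqref{eq:D} shows that $D_{1-s}$ has the law of $-D_s$. Thus $V_1(s)=V_1(1-s)$, and the maximum of $V_1$ is $V_1(1/2)$. \qed

\section{Proof of Theorem \ref{thm:front}}\label{sec:front}

\subsection{Preliminaries and notation}
By a \emph{rank walk} we mean a Markov chain $(J_t)_{t\le T}$ on $\{1,2,\dots\}$ which jumps across the edge $\{r,r+1\}$, in either direction, at rate $c_t(r)\in\{0,1\}$. The sequence $c_t$ is given and changes finitely many times. We denote the transition kernel by $P_{t,t'}$. It is doubly stochastic, and its transpose is the kernel of the rank walk with time-reversed rates.

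\begin{lemma}\label{lem:rank}
The kernel $P_{t,t'}$ and its transpose preserve bounded nonincreasing functions. There is an absolute constant $C$ such that, for $0<\nu\le\sqrt N$, $d\ge0$ and $t+\tau T\le T$,
\begin{align}
\Pb\big(|J_{t+\tau T}-r|\ge dN\mid J_t=r\big)&\le Ce^{-\nu d+\tau\nu^2},\label{eq:gauss}\\
\Pb\Big(\sup_{t\le t'\le t+\tau T}|J_{t'}-r|\ge dN\ \Big|\ J_t=r\Big)&\le Ce^{-\nu(d-C)+\tau\nu^2}.\label{eq:max}
\end{align}
\end{lemma}

\begin{proof}
Birth and death chains are stochastically monotone, which is the first claim. For \eqref{eq:gauss} we use Davies' method \cite{Da}. Let $a=\nu/N$, let $F_t$ be the law of $J_t$ for a finitely supported initial law, and put $\psi_t(j)=e^{\pm a(j-r)}F_t(j)$. In the norm of $\ell^2$,
\[
\tfrac12\tfrac{d}{dt}\|\psi_t\|^2=\sum_jc_t(j)\big(2\psi_t(j)\psi_t(j+1)\cosh a-\psi_t(j)^2-\psi_t(j+1)^2\big)\le2(\cosh a-1)\|\psi_t\|^2 .
\]
So in time $\tau T$ the norm grows by a factor at most $Ce^{\tau\nu^2}$. Let $\ell=\lceil1/a\rceil$. For upward deviations, monotonicity allows us to replace the starting point by the uniform law on $[r,r+\ell)$. The initial norm is then at most $C\sqrt a$. By Cauchy--Schwarz the final mass of $[r+dN,\infty)$ is at most $Ca^{-1/2}e^{-\nu d}$ times the final norm. For downward deviations there is nothing to prove unless $r>dN\ge\ell$, and then we use the uniform law on $(r-\ell,r]$.

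By \eqref{eq:gauss} with $\nu=1$, from any time and place the walk ends within distance $CN$ with probability at least $1/2$. The strong Markov property now gives \eqref{eq:max}.
\end{proof}

Label each particle by its initial site $w\le0$ and let the labels follow the stirring. Rank walks arise in two ways.

\emph{Ranks among particles.} Given the unlabelled path $(\eta_t)_{t\le T}$, the clock of a bond joining two particles is still a Poisson clock. So the rank of a label among the particles, counted from the right, is a rank walk, both forwards and backwards in time. Put $m=\lceil N\log^2N\rceil$, and call a label \emph{regular} if it starts and ends in $[-m,0]$. By \eqref{eq:max} with $\nu=1$, for every bridge path,
\begin{equation}\label{eq:irreg}
\Eb\big[\#\{\text{irregular labels that ever have rank at most }N\}\mid(\eta_t)_{t\le T}\big]\le C\sum_{j>m}e^{-j/N}=o(1).
\end{equation}

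\emph{Ranks among holes.} Fix a label $w$, and let $\omega_t$ be the set of all other particles. This is an exclusion process started from $O_w=O\setminus\{w\}$, and we write $\Pb_w$ for its law. Let $Y_1(t)<Y_2(t)<\cdots$ be its holes. The number of holes in $(-\infty,i]$ is $i+1$ plus the number of particles to the right of $i$. Therefore
\begin{equation}\label{eq:Y}
Y_r=r-1-\#\{\text{particles of $\omega$ to the right of }Y_r\}.
\end{equation}
The label $w$ sits at $Y_{J_t}(t)$ for some $J_t$, with $J_0=1$. An exchange with a particle of $\omega$ does not alter $J_t$. Hence, given $(\omega_t)_{t\le T}$, the process $J$ is the rank walk with $c_t(r)=1_{\{Y_{r+1}(t)=Y_r(t)+1\}}$. We have $\eta_T=O$ if and only if $\omega_T=O_{w'}$ for some $w'\le0$ and $J_T=1$. From now on $P_{t,t'}$ refers to this walk, and we put
\[
f(s,r)=P_{0,sT}(1,r),\qquad \hat f(s,r)=P_{sT,T}(r,1).
\]
Both functions are nonincreasing in $r$ by Lemma \ref{lem:rank}.

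The state $O_0$ is a translate of $O$. It is the smallest state of its class, and $\mathcal S=\{O_{w'}:-m\le w'\le0\}$ is a down-set in that class. By monotonicity and \eqref{eq:mono},
\begin{equation}\label{eq:total}
\sum_{w=-m}^0\Pb_w(\omega_T\in\mathcal S)\le(m+1)\,\Pb_0(\omega_T\in\mathcal S)\le(m+1)^2Z_T .
\end{equation}

\subsection{The upper bound}
Let $x\to\infty$ with $x=O(\sqrt{\log N})$, and let $0\le s\le s'\le1$. Suppose that $t\ge sT$ and $r\ge xN$. Since $P_{t,T}(\cdot,1)$ is nonincreasing, $P_{t,T}(r,1)$ is at most its average over the $\lfloor N\rfloor$ ranks preceding $r$. We bound this average by \eqref{eq:gauss} for the reversed walk. Now stop $J$ at its first visit to $[xN,\infty)$ after time $sT$ and use \eqref{eq:max}. For every path $\omega$ and all $\nu,\nu'\in(0,\sqrt N]$ we get
\begin{equation}\label{eq:up}
\Pb\Big(\max_{sT\le t\le s'T}J_t\ge xN,\ J_T=1\ \Big|\ \omega\Big)\le\frac CN\exp\big(-(\nu+\nu')(x-C)+s'\nu^2+(1-s)\nu'^2\big).
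\end{equation}
By \eqref{eq:irreg}, with $\Qb_T$-probability $1-o(1)$ the rightmost particle carries a regular label at all times. By \eqref{eq:Y} this label has $J_t=M_t+1$. So we may sum \eqref{eq:up} over regular labels by means of \eqref{eq:total}. The choice $s'=s$, $\nu=x/(2s)$, $\nu'=x/(2(1-s))$ gives
\[
\Qb_T(M_{sT}\ge xN)\le o(1)+N^{1+o(1)}e^{-x^2/(4s(1-s))}.
\]
Cutting $[0,1]$ into $\lceil x^2\rceil$ equal intervals and choosing $\nu=\nu'=x$ gives
\[
\Qb_T\Big(\max_{t\le T}M_t\ge xN\Big)\le o(1)+N^{1+o(1)}e^{-x^2}.
\]
Since $\log N=\frac12\log T$, these are the two upper bounds of Theorem \ref{thm:front}.

\subsection{The lower bound}
A rank walk can be blocked, so \eqref{eq:gauss} has no deterministic converse. The next lemma, which is proved in Section \ref{sec:spread}, gives a converse outside a set of paths whose probability is much smaller than $Z_T$.

\begin{lemma}\label{lem:spread}
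For every $\eps>0$ there is $L_0$ such that the following holds for large $T$. Let $L_0\le y\le\log N$, $1/y\le\tau\le1$, $y\le d\le\tau y^2$ and $0\le t_0\le(1-\tau)T$. Then for every $w\le0$, with $\Pb_w$-probability at least $1-2e^{-3N}$,
\[
\sum_{r'\le yN}P_{t_0,t_0+\tau T}(r',r)\ge\exp\Big(-(1+\eps)\frac{d^2}{4\tau}\Big)\qquad\text{for all }r\le(y+d)N .
\]
\end{lemma}

Fix $s,\eps_0\in(0,1)$ and define $x>0$ by $x^2=4(1-\eps_0)s(1-s)\log N$. We show that $\mathcal G=\{M_{sT}\le xN\}$ has $\Qb_T$-probability $o(1)$. The case $s=1/2$ then also gives the lower bound for the maximum. Let $\eps,\delta>0$ be small, let $L=\max(L_0,2/\delta)$, and put
\[
\alpha=f(\delta,\lfloor LN\rfloor),\qquad\beta=\hat f(1-\delta,\lfloor LN\rfloor).
\]

\textbf{Spreading of the removed particle.}
We have $f(\delta,r)\ge\alpha$ for $r\le LN$. Starting at time $\delta T$, apply Lemma \ref{lem:spread} successively with $y=d=2^jL$ and $\tau=1/y$, $j=0,1,\dots$, until $y$ first exceeds $x^{3/5}$. This takes time at most $\delta T$ and loses a factor $\exp(-Cx^{9/5})$. Apply the lemma once more, with $d=x+2$, on the time remaining until $sT$. Outside a set of paths of $\Pb_w$-probability at most $Ne^{-3N}$ we obtain
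\begin{equation}\label{eq:f}
f(s,r)\ge\alpha\exp\Big(-Cx^{9/5}-\frac{(1+\eps)(x+2)^2}{4(s-2\delta)}\Big),\qquad r\le(x+2)N .
\end{equation}
The same argument for the reversed path bounds $\hat f(s,r)$, with $\beta$ and $1-s$ in place of $\alpha$ and $s$. Call $\omega$ \emph{good} if both bounds hold. Counting measure is reversible, so
\begin{equation}\label{eq:bad}
\sum_{w=-m}^0\Pb_w(\omega_T\in\mathcal S,\ \omega\text{ not good})\le2(m+1)Ne^{-3N}=o(Z_T).
\end{equation}
If $\eps$ and $\delta$ are small enough, a good path satisfies $f(s,r)\hat f(s,r)\ge\alpha\beta N^{-1+\eps_0/2}$ for all $r\le(x+2)N$.

Let $\mathcal C$ be the set of good paths which end in $\mathcal S$ and have no particle to the right of $xN$ at time $sT$. For such a path the holes of rank $r>xN+1$ lie to the right of $xN$ at that time. Consider the event that $\eta_T=O$ and that $w$ is the only label to the right of $xN$ at time $sT$. Given $\omega\in\mathcal C$, it has probability at least
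\[
\sum_{xN+1<r\le(x+2)N}f(s,r)\hat f(s,r)\ge\alpha\beta N^{\eps_0/2}.
\]
These events are disjoint for different $w$. Therefore
\begin{equation}\label{eq:disjoint}
\sum_{w=-m}^0\Eb_w[\alpha\beta;\,\mathcal C]\le N^{-\eps_0/2}Z_T .
\end{equation}

\textbf{Counting the labels that can be removed.}
Both $\Pb(D_\delta>L)$ and $\Pb(D_{1-\delta}>L)$ are positive, because $R$ can be small at a point of one grid and large on the whole of the other. Let $k=\lfloor c_0N\rfloor$. Let $\mathcal H$ be the event that $\max_tM_t<m$ and that at least $k$ particles lie to the right of $LN$ at each of the times $\delta T$ and $(1-\delta)T$. By Theorem \ref{thm:shape} and the upper bound, $\Qb_T(\mathcal H)\to1$ if $c_0\in(0,1)$ is small.

Condition on the unlabelled path and follow the labels of the $k$ rightmost particles at time $\delta T$. Their expected occupation of the particle ranks at time $(1-\delta)T$ is nonincreasing. By \eqref{eq:gauss} it gives mass at least $k/2$ to $[1,k+CN]$. So it gives mass at least $cN$ to $[1,k]$, and by \eqref{eq:irreg} this remains true if only regular labels are counted. On $\mathcal H$, \eqref{eq:Y} shows that each label so counted has hole rank in $[LN,m]$ at both times. Hence
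\[
cN\,\Pb(\mathcal G\cap\mathcal H,\ \eta_T=O)\le\sum_{w=-m}^0\Pb\big(\mathcal G,\ \omega_T\in\mathcal S,\ J_T=1,\ J_{\delta T}\in[LN,m],\ J_{(1-\delta)T}\in[LN,m]\big),
\]
where $\omega$ and $J$ belong to the label $w$. Since $f$ and $\hat f$ are nonincreasing, the three conditions on $J$ have conditional probability at most $m\alpha\beta$ given $\omega$. By \eqref{eq:bad} and \eqref{eq:disjoint} the right-hand side is at most $mN^{-\eps_0/2}Z_T+o(Z_T)$. Thus $\Qb_T(\mathcal G\cap\mathcal H)\to0$, and the theorem is proved. \qed

\subsection{Proof of Lemma \ref{lem:spread}}\label{sec:spread}
Let $b\in(0,1/2)$ be small in terms of $\eps$. Put
\[
\nu=\frac{d}{2(1-b)\tau}\in[1,y^2],\qquad a=\nu^2\tau\ge y^2/4,
\]
and for $t\ge t_0$ define
\[
F_t(r)=\sum_{r'\le yN}P_{t_0,t}(r',r),\qquad \Xi_t=\sum_rF_t(r)e^{\nu Y_r(t)/N},\qquad q_t(r)=\frac{F_t(r)e^{\nu Y_r(t)/N}}{\Xi_t}.
\]
The function $F_t$ is nonincreasing, is bounded by $1$, and has total mass $\lfloor yN\rfloor$.

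When a particle is exchanged with the $r$th hole, $\Xi$ is multiplied by $1+\xi$, where $\xi=q_t(r)(e^{\pm\nu/N}-1)$. We write $\sum_\xi$ for the sum over all exchanges of a particle and a hole that are currently possible. Each of the two neighbours of a hole is either a particle or another hole. Hence, between the jumps of $\omega$,
\[
\frac{d}{dt}\log\Xi_t=\lambda-\sum\nolimits_\xi\xi,\qquad\lambda=2(\cosh(\nu/N)-1)\ge\nu^2/T .
\]
It follows that for every $p>0$ the process
\begin{equation}\label{eq:mart}
\big(e^{-\lambda(t-t_0)}\Xi_t/\Xi_{t_0}\big)^{-p}\exp\Big(-\int_{t_0}^t\sum\nolimits_\xi\big((1+\xi)^{-p}-1+p\xi\big)\,dt'\Big)
\end{equation}
is a positive local martingale.

Stop it at the first time $\sigma\ge t_0$ at which more than $n=480N/y^2$ particles lie to the right of $\lceil yN/4\rceil$. Since $\omega_t\subset\eta_t$, Lemma \ref{lem:apriori}(i) gives $\Pb_w(\sigma\le T)\le e^{-4N}$. Before $\sigma$, all holes of rank $r\ge yN/2$ lie to the right of $\lceil yN/4\rceil$. For them $r-1-n\le Y_r\le r$ by \eqref{eq:Y}. Since $\nu n/N\le480$, the numbers $e^{\nu Y_r/N}$ and $e^{\nu r/N}$ are then comparable up to an absolute constant. In particular $\Xi_{t_0}\ge c(N/\nu)e^{\nu y}$ if $\sigma>t_0$.

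We now bound $q_t$ for $t<\sigma$. If $r\ge3yN/4$, comparison with the preceding $\lfloor N/\nu\rfloor$ ranks gives $q_t(r)\le C\nu/N$. At most $2n$ possible exchanges involve these holes. Next, $F_t$ has mass at least $yN/8-1$ on the ranks above $7yN/8$, so $\Xi_t\ge cyNe^{7\nu y/8}$. For $r<3yN/4$ this gives $q_t(r)\le Ce^{-\nu y/8}/(yN)$. Altogether,
\[
\max|\xi|\le\frac{C\nu^2}{N^2},\qquad
\sum\nolimits_\xi\xi^2\le\frac{C\nu^2}{N^2}\Big(\frac{n\nu^2}{N^2}+\frac{e^{-\nu y/4}}{yN}\Big)\le\frac{C\nu^4}{y^2N^3}.
\]
Choose $p=16N/(b^2a)$. For large $T$ we have $p\ge1$ and $p\max|\xi|\le1/2$, so the integrand in \eqref{eq:mart} is at most $Cp^2\sum_\xi\xi^2$. With $t_1=t_0+\tau T$, Markov's inequality gives
\[
\Pb_w\big(\Xi_{t_1}\le e^{(1-b^2/4)a}\,\Xi_{t_0},\ \sigma>T\big)\le\exp\Big(-4N+\frac{CN}{b^4\tau y^2}\Big)\le e^{-3N},
\]
provided $L_0$ is large, because $\tau y^2\ge L_0$. So, with probability at least $1-2e^{-3N}$,
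\begin{equation}\label{eq:laplace}
\frac\nu N\sum_rF_{t_1}(r)e^{\nu d_r}\ge c\,e^{(1-b^2/4)a},\qquad\text{where }d_r=r/N-y .
\end{equation}

On the other hand, \eqref{eq:gauss} for the reversed walk gives $F_{t_1}(r)\le Ce^{-\nu'd_r+\tau\nu'^2}$ for $0<\nu'\le\sqrt N$. We use $\nu'=(1-b)\nu$ for $d_r\le d=2(1-b)\nu\tau$, and $\nu'=(1+b)\nu$ for $d_r\ge2(1+b)\nu\tau$. These two ranges contribute at most $Cb^{-1}e^{(1-b^2)a}$ to the left of \eqref{eq:laplace}. For large $L_0$ this is less than half of the right-hand side. By monotonicity the remaining range contributes at most $CF_{t_1}(\lfloor(y+d)N\rfloor)e^{2(1+b)a}$. Hence
\[
F_{t_1}(\lfloor(y+d)N\rfloor)\ge c\exp\Big(-\frac{1+2b+b^2/4}{(1-b)^2}\cdot\frac{d^2}{4\tau}\Big).
\]
The lemma follows by taking $b$ small and then $L_0$ large. \qed

\section{The functions $A$ and $B$}\label{sec:AB}

Fix $\theta\in(0,1)$. For $(s,x)\in(0,1)\times\Rb$ consider the walk
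\[
S_{2k}=W(k),\qquad S_{2k+1}=W(k+s)-x,\qquad k\ge0 .
\]
Let $a_n=\Pb(S_1,\dots,S_n>S_0)$ and $b_n=\Pb(S_2,\dots,S_{n+1}>S_1)$, with $a_0=b_0=1$. Let $u_k(s,x)$ be the density at $0$ of $S_{2k+1}$ on the event $\{S_1,\dots,S_{2k}>0\}$. For $j\in\{0,1\}$ define
\[
A_j=\sum_{k\ge0}\theta^ka_{2k+j},\qquad B_j=\sum_{k\ge0}\theta^kb_{2k+j},\qquad u=\sum_{k\ge0}\theta^ku_k,\qquad v(s,x)=u(1-s,-x).
\]
The map $(s,x)\mapsto(1-s,-x)$ exchanges $A_j$ and $B_j$. Clearly $0\le A_1\le A_0$ and $1\le A_0\le(1-\theta)^{-1}$. Put $\gamma=(1-\theta)^{-1/2}$. By the Sparre Andersen theorem for the symmetric walk $W(k)$,
\begin{equation}\label{eq:limits}
(A_0,A_1,B_0,B_1)\to(\gamma,\gamma,1,0)\ \text{ as }x\to-\infty,\qquad \to(1,0,\gamma,\gamma)\ \text{ as }x\to+\infty .
\end{equation}

\begin{lemma}\label{lem:AB}
The functions $A_j$ and $B_j$ are smooth and satisfy
\begin{gather}
\partial_xA_0=-\theta uB_1,\qquad\partial_xA_1=-uB_0,\qquad\partial_xB_0=\theta vA_1,\qquad\partial_xB_1=vA_0,\label{eq:x}\\
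(\partial_s-\partial_x^2)A_j=2\theta uvA_j,\qquad(-\partial_s-\partial_x^2)B_j=2\theta uvB_j,\label{eq:s}\\
A_0B_0-\theta A_1B_1=\gamma .\label{eq:det}
\end{gather}
Each of their derivatives of positive order decays exponentially in $|x|$, locally uniformly in $s\in(0,1)$.
\end{lemma}

\begin{proof}
On bounded functions of $y\ge0$ define the contractions
\[
\Ac f(y)=\int_0^\infty g_s(y-x-y')f(y')\,dy',\qquad\Bc f(y)=\int_0^\infty g_{1-s}(y+x-y')f(y')\,dy' .
\]
For constants $c_0,c_1$ the system $f_0=c_0+\Ac f_1$, $f_1=c_1+\theta\Bc f_0$ has a unique bounded solution. For $s$ in a compact subset of $(0,1)$ all derivatives of the kernels have bounded $L^1$ norms. So the solution is smooth in $(s,x,y)$ with bounded derivatives. The value of $(f_0,f_1)$ at $y=0$ is $(A_0,\theta B_1)$ if $(c_0,c_1)=(1,0)$, and it is $(A_1,B_0)$ if $(c_0,c_1)=(0,1)$. In the same way, a bounded solution of
\begin{equation}\label{eq:e}
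e_0=\Ac e_1+\kappa\,g_s(\cdot-x),\qquad e_1=\theta\Bc e_0
\end{equation}
satisfies $e_0(0)=\kappa u$. In particular $u$ is smooth with bounded derivatives.

Integration by parts gives $\partial_y\Ac f=\Ac\partial_yf+g_s(\cdot-x)f(0)$. The kernel of $\Ac$ is annihilated by $\partial_x+\partial_y$ and $\partial_s-\partial_x^2$. The kernel of $\Bc$ is annihilated by $\partial_x-\partial_y$ and $\partial_s+\partial_y^2$. It follows that \eqref{eq:e} holds for each of the triples
\begin{align*}
e_0&=\partial_xf_0,& e_1&=(\partial_x-\partial_y)f_1,&\kappa&=-f_1(0);\\
e_0&=(\partial_s-\partial_x^2)f_0,& e_1&=(\partial_s-\partial_x^2+2\partial_x\partial_y)f_1,&\kappa&=2\partial_xf_1(0).
\end{align*}
The first triple gives the equations for $A_j$ in \eqref{eq:x}, and the symmetry gives those for $B_j$. The second triple and the symmetry then give \eqref{eq:s}. By \eqref{eq:x} the left side of \eqref{eq:det} does not depend on $x$, and \eqref{eq:limits} identifies it.

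Finally, $u\le\sum_k\theta^kg_{k+s}(x)\le Cs^{-1/2}e^{-c|x|}$. By interpolation with the bounded higher derivatives, each derivative of $u$ and $v$ also decays exponentially. The last claim now follows from \eqref{eq:x} and \eqref{eq:s}.
\end{proof}

\begin{lemma}\label{lem:uv}
For all $s\in(0,1)$ we have $u\ge g_s$, $v\ge g_{1-s}$ and
\[
\int_\Rb|x|\,u\,dx\le C\sqrt s,\qquad-2\theta\int_\Rb uv\,dx=\mu(\theta),\qquad\rho_\theta=\gamma^{-1}A_1(B_0-\theta B_1).
\]
\end{lemma}

\begin{proof}
The lower bounds hold because $u_0=g_s$. As a function of $x$, $u_k$ is the density of $W(k+s)$ on the event that $W(j)>0$ for $1\le j\le k$ and $W(j+s)>W(k+s)$ for $0\le j<k$. On this event $W(k+s)-W(k)\le W(k+s)\le W(s)$. This gives the bound on the first integral.

Let $0\le k<n$. By the Markov property, $u_k(s,x)\,u_{n-1-k}(1-s,-x)$ is the density at $(x,0)$ of $(W(k+s),W(n))$ on the following event: $W(1),\dots,W(n-1)$ are positive, and $k$ minimizes $W(j+s)$ over $0\le j<n$. Summing over $k$ and integrating over $x$ removes the second condition. The result is $g_n(0)/n$, by the cyclic exchangeability of the increments of a bridge. Hence $\theta\int uv\,dx=\sum_{n\ge1}\theta^ng_n(0)/n=-\mu(\theta)/2$.

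For the last formula let $E_j=\sum_k\theta^k\,\Pb(S_{2k+j}=\min_{i\le2k+j}S_i)$. Split the paths $(S_0,\dots,S_{2k+1})$ and $(S_0,\dots,S_{2k})$ at their minima, and sum with the weights $\theta^k$. This yields
\[
E_0A_1+E_1B_0=\frac1{1-\theta}=E_0A_0+\theta E_1B_1 .
\]
By \eqref{eq:det}, $(1-\theta)E_0=(B_0-\theta B_1)/\gamma$. The event $\{D_s^\theta>x\}$ says that the minimum of $(S_0,\dots,S_{2\mathbf n+1})$ has an even index. Its probability is $(1-\theta)E_0A_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:D}]
Reversing time on $[0,\mathbf n+s]$ exchanges the two grids, so $D_s^\theta$ is symmetric. Write $\rho_\theta=pq$ with $p=A_1$ and $q=(B_0-\theta B_1)/\gamma$, and let subscripts $s,x$ denote derivatives. By \eqref{eq:s}, $\partial_s\rho_\theta=(p_xq-pq_x)_x$. The function $V(s)=\frac12\Eb[(D_s^\theta)^2]=\int x(\rho_\theta-1_{\{x<0\}})\,dx$ therefore has $V'=\int(pq_x-p_xq)\,dx$. Using \eqref{eq:s} again,
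\[
V''=2\int(p_sq_x-p_xq_s)\,dx=2\int\big((p_xq_x)_x+2\theta uv\,\partial_x\rho_\theta\big)\,dx\le0,
\]
because a tail function is nonincreasing.

For the convergence we argue as in \cite{AGP}. It suffices to take $\mathbf n=n$ deterministic and to let $n\to\infty$. Let $\sigma$ be the time of the minimum of $W$ on $[0,n+1]$. The ratio $\sigma/(n+1)$ has the arcsine law, so the fractional part $U_n$ of $-\sigma$ is asymptotically uniform. Given $\sigma$, the two pieces of $(W(\sigma+\cdot)-W(\sigma))/\sqrt2$ are independent Brownian meanders \cite{De}. A meander of length $\ell$ has density $\sqrt{\pi\ell/2}/R(\ell)$ with respect to the Bessel process \cite{Im}. We may thus replace these pieces by $R$, independent of $\sigma$, if we insert a weight $\Gamma_n$ which is the product of two such densities. The law of $\Gamma_n$ does not depend on $n$, and its mean is one.

For fixed $\ell$ the three objects $U_n$, $R|_{[-\ell,\ell]}$ and $\Gamma_n$ are asymptotically independent. Since $R$ is transient, the probability that one of the two grid minima is attained outside $[-\ell,\ell]$ is small for large $\ell$, uniformly in large $n$. This remains true after weighting, because the $\Gamma_n$ are uniformly integrable. Letting $n\to\infty$ and then $\ell\to\infty$ proves the claim.
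\end{proof}

\section{The functions $G$ and $H$}\label{sec:GH}

Let $\rho_\pm\in(0,1)$ and $z>0$. Put $c_*=1-\rho_++\rho_+/z$ and assume that
\begin{equation}\label{eq:theta}
\theta:=1-c_*(1-\rho_-+\rho_-z)\in(0,1).
\end{equation}
Define the step functions
\[
H_*=1_{\{x>0\}}\log z,\qquad G_*=1_{\{x\le0\}}\log\frac{\rho_-}{1-\rho_-}+1_{\{x>0\}}\log\frac{\rho_+}{1-\rho_+}-H_* .
\]
In time-symmetric form the equations of macroscopic fluctuation theory are
\begin{equation}\label{eq:MFT}
G_s=G_{xx}+(1-2\rho)G_x^2,\qquad-H_s=H_{xx}+(1-2\rho)H_x^2,\qquad\rho=\frac{e^{G+H}}{1+e^{G+H}} .
\end{equation}
We write $\chi=\rho(1-\rho)$. To solve \eqref{eq:MFT}, define the vectors with positive entries
\begin{align*}
r=(r^0,r^1)&=A_1\,(1-\rho_-,\rho_-)+(A_0-A_1)\,c_*^{-1}(1-\rho_+,\rho_+/z),\\
l=(l^0,l^1)&=(B_0-B_1)\,(1,1)+B_1\,c_*(1,z),
\end{align*}
and put $G=\log(r^1/r^0)$ and $H=\log(l^1/l^0)$.

\begin{lemma}\label{lem:GH}
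The functions $G,H$ solve \eqref{eq:MFT} on $(0,1)\times\Rb$ and have the same limits as $G_*,H_*$ at $x=\pm\infty$. Moreover,
\[
\rho=l^1r^1/\gamma,\qquad\chi G_xH_x=\theta uv,\qquad|G_x|\le Cu,\qquad|H_x|\le Cv .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $l\cdot r$ is the bilinear form $A_0B_0-\theta A_1B_1$. So \eqref{eq:x} and \eqref{eq:det} give
\[
l\cdot r=\gamma,\qquad l\cdot r_x=l_x\cdot r=0,\qquad l_x\cdot r_x=\gamma\theta uv .
\]
The first identity shows that $(l^0r^0,l^1r^1)=\gamma(1-\rho,\rho)$. The second then yields
\[
(\log r^0)_x=-\rho G_x,\quad(\log r^1)_x=(1-\rho)G_x,\quad(\log l^0)_x=-\rho H_x,\quad(\log l^1)_x=(1-\rho)H_x,
\]
and the third becomes $\chi G_xH_x=\theta uv$. By \eqref{eq:s}, $(\log r^j)_s=(\log r^j)_{xx}+(\log r^j)_x^2+2\theta uv$. Subtracting the cases $j=0,1$ gives the equation for $G$, and the one for $H$ is obtained in the same way. The entries of $r$ and $l$ are bounded away from zero, so the remaining claims follow from \eqref{eq:limits} and \eqref{eq:x}.
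\end{proof}

For any solution of \eqref{eq:MFT} put
\[
\Phi=\tfrac12(H+G),\qquad\Theta=\tfrac12(H-G),\qquad\kappa=\Phi_x^2+\Theta_x^2=\tfrac12(G_x^2+H_x^2),\qquad\Lambda=\log(1+e^{G+H}),
\]
and let $\Lambda_*=\log(1+e^{G_*+H_*})$. From \eqref{eq:MFT} we get
\begin{equation}\label{eq:Theta}
\Theta_s+\Phi_{xx}=-(1-2\rho)\kappa .
\end{equation}
We call a solution \emph{regular} if it is smooth on the closed strip $[0,1]\times\Rb$, has $\kappa>0$, has the same limits as $G_*,H_*$ at $\pm\infty$, and each of its derivatives of positive order decays exponentially in $|x|$, uniformly in $s$. For a regular solution let
\[
\mathfrak e=\int_\Rb|x|\,\big(|G_x(0,x)|+|H_x(1,x)|\big)\,dx .
\]
Note that $\|G(0,\cdot)-G_*\|_{L^1}+\|H(1,\cdot)-H_*\|_{L^1}\le\mathfrak e$.

\begin{lemma}\label{lem:virial}
Every regular solution satisfies
\[
\iint\kappa\rho^2+\frac12\int_\Rb\big(\Lambda(0,x)+\Lambda(1,x)-2\Lambda_*(x)\big)\,dx\le-2\iint\chi G_xH_x+\mathfrak e .
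\]
\end{lemma}

\begin{proof}
By \eqref{eq:MFT}, $\rho_s\Theta_x-\rho_x\Theta_s=\chi(G_sH_x-G_xH_s)=(\chi G_xH_x)_x$. Let $I(s)=\int x\rho\Theta_x\,dx$. We integrate by parts and use \eqref{eq:Theta}, $\rho_x=2\chi\Phi_x$ and $\kappa-2\Phi_x^2=-G_xH_x$. This gives
\[
I'(s)=-\int\chi G_xH_x\,dx-\int\rho\,\Theta_s\,dx=-2\int\chi G_xH_x\,dx-\int\kappa\rho^2\,dx .
\]
Also $\frac12\int(\Lambda-\Lambda_*)\,dx=-\int x\rho\Phi_x\,dx$. The left side in the lemma therefore equals
\[
-2\iint\chi G_xH_x-\int x\,(\rho G_x)(0,x)\,dx-\int x\,(\rho H_x)(1,x)\,dx .\qedhere
\]
\end{proof}

\section{The generating functional and the proof of Proposition \ref{prop:key}}\label{sec:key}

Let $\Eb_{\rho_\pm}$ refer to the process started from the product measure with density $\rho_-$ on $i\le0$ and $\rho_+$ on $i>0$. Here $Q$ denotes the net current from $0$ to $1$ up to time $T$. The next lemma is a microscopic form of the known convexity of the rate functional of symmetric exclusion. Its block step is the standard one-block estimate, as in \cite{KOV}.

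\begin{lemma}\label{lem:L2}
For every regular solution and every $\varphi\in C_c^\infty((0,1)\times\Rb)$,
\[
\limsup\frac1N\log\Eb_{\rho_\pm}\big[z^Qe^{N\langle\pi,\varphi\rangle}\big]\le\iint\Big(\rho\varphi+\frac{\varphi^2}{4\kappa}-2\chi G_xH_x\Big)+2\mathfrak e .
\]
\end{lemma}

\begin{proof}
Fix an integer $\ell\ge2$. We work with the process in a large finite interval made of blocks of length $\ell$. For fixed $T$ the expectation converges as the interval increases to $\Zb$, since $|Q|$ is at most the number of rings of one bond. All estimates below are uniform over sufficiently large intervals. For a function $F(s,x)$ we write $F_i=F(s,i/N)$ and $F\cdot\eta=\sum_iF_i\eta(i)$.

\textbf{Reduction to a norm.}
The initial probability multiplied by $z^Q$ equals $\exp(G_*\cdot\eta_0+H_*\cdot\eta_T-\sum_i\Lambda_{*,i})$. Replacing $G_*$ and $H_*$ in the first two terms by $G(0,\cdot)$ and $H(1,\cdot)$ changes the exponent by at most $N\mathfrak e+o(N)$. Define
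\[
\psi_s(\eta)=e^{\Theta(s,\cdot)\cdot\eta}\sum_{\eta_0}e^{G(0,\cdot)\cdot\eta_0}\,\Eb_{\eta_0}\Big[\exp\Big(\int_0^s\varphi(s',\cdot)\cdot\eta_{s'T}\,ds'\Big);\ \eta_{sT}=\eta\Big],
\]
and let $\|\cdot\|$ be the $\ell^2$ norm for counting measure. We have $\psi_0=e^{\Phi(0,\cdot)\cdot\eta}$, and the quantity to be bounded is $\sum_\eta e^{\Phi(1,\cdot)\cdot\eta}\psi_1(\eta)$. Also $\log\|e^{\Phi\cdot\eta}\|=\frac12\sum_i\Lambda_i$. By Cauchy--Schwarz and Lemma \ref{lem:virial} it is therefore enough to prove
\begin{equation}\label{eq:growth}
\frac{d}{ds}\log\|\psi_s\|\le N\int_\Rb\Big(\kappa\rho^2+\rho\varphi+\frac{\varphi^2}{4\kappa}\Big)dx+\frac{CN}\ell+C_\ell,
\end{equation}
and to let $T\to\infty$ and then $\ell\to\infty$.

\textbf{One bond.}
Let $\eta^i$ be $\eta$ with the sites $i$ and $i+1$ exchanged. The Feynman--Kac equation reads
\[
\partial_s\psi(\eta)=N^2\sum_i\big(e^{\Theta\cdot(\eta-\eta^i)}\psi(\eta^i)-\psi(\eta)\big)+\big((\Theta_s+\varphi)\cdot\eta\big)\psi(\eta).
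\]
Consider a pair $\eta,\eta^i$ with $\eta(i)=1$ and $\eta(i+1)=0$. Put $p=\psi(\eta)$, $q=\psi(\eta^i)$ and $a=\Theta_{i+1}-\Theta_i$. Through the $i$th term this pair contributes to $\frac12\frac d{ds}\|\psi\|^2$ the amount
\[
N^2(2pq\cosh a-p^2-q^2)=-N(p-q)^2+N^2\big(2pq(\cosh a-\tfrac1N)-(1-\tfrac1N)(p^2+q^2)\big).
\]
In the last term we use $2pq\le e^bp^2+e^{-b}q^2$ with $b=(\Phi_{i+1}-\Phi_i)/(1-1/N)$. By Taylor's formula the resulting coefficient of $\psi(\eta)^2$, for either member $\eta$ of the pair, is
\[
N^2(\Phi_{i+1}-\Phi_i)\big(\eta(i)-\eta(i+1)\big)+\tfrac12\kappa_i\big(\eta(i)-\eta(i+1)\big)^2+O(N^{-1}e^{-c|i|/N}).
\]
Summation by parts turns the sum of the first terms into $\Phi_{xx}\cdot\eta+O(1)$. Let $\mathcal E$ be the sum of $(p-q)^2$ over all bonds and pairs. Using \eqref{eq:Theta} we arrive at
\[
\frac12\frac d{ds}\|\psi\|^2\le-N\mathcal E+\sum_\eta\big(\mathcal V(\eta)+C\big)\psi(\eta)^2,
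\]
where
\[
\mathcal V(\eta)=\sum_i\Big(\tfrac12\kappa_i\big(\eta(i)-\eta(i+1)\big)^2-\kappa_i(1-2\rho_i)\eta(i)+\varphi_i\eta(i)\Big).
\]

\textbf{One block.}
In $\mathcal V$ we drop the bonds between blocks, and on each block $I$ we replace $\kappa,\rho,\varphi$ by their values $\kappa_I,\rho_I,\varphi_I$ at its first site. The error is at most $CN/\ell+C\ell$. Let $\bar\eta_I$ be the density of $\eta$ in $I$, and put
\[
\Gamma_I=\tfrac12\sum_{i,i+1\in I}\big(\eta(i)-\eta(i+1)\big)^2-\ell\,\bar\eta_I(1-\bar\eta_I).
\]
Group together the configurations which agree outside $I$ and have the same $\bar\eta_I$. The function $\Gamma_I$ has mean zero on each class, and each class is connected by exchanges inside $I$. Let $\bar\psi$ be the class average of $\psi$, and let $\mathcal E_I$ be the part of $\mathcal E$ that comes from bonds in $I$. The Poincar\'e inequality on these finite graphs gives
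\[
\kappa_I\sum_\eta\Gamma_I\psi^2=\kappa_I\sum_\eta\Gamma_I(\psi^2-\bar\psi^2)\le C_\ell\,\kappa_I\|\psi\|\,\mathcal E_I^{1/2}\le N\mathcal E_I+\frac{C_\ell\,\kappa_I^2}N\|\psi\|^2 .
\]
We have $\sum_I\mathcal E_I\le\mathcal E$ and $\sum_I\kappa_I^2\le CN$. What remains of $\mathcal V$ on the block $I$ is $\ell$ times
\[
\kappa_I\rho_I^2-\kappa_I(\bar\eta_I-\rho_I)^2+\varphi_I\bar\eta_I\le\kappa_I\rho_I^2+\rho_I\varphi_I+\frac{\varphi_I^2}{4\kappa_I}.
\]
Summing over the blocks proves \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take first $\rho_\pm$ and $z$ as in Section \ref{sec:GH}, and let $G,H$ be the solution of Lemma \ref{lem:GH}. For $0<\delta<1/2$, the substitution
\[
(s,x)\mapsto\big(\delta+(1-2\delta)s,\ \sqrt{1-2\delta}\,x\big)
\]
turns it into a regular solution. Here we use Lemma \ref{lem:AB} and the bound
\[
\kappa\ge G_xH_x=\theta uv/\chi\ge4\theta g_sg_{1-s}.
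\]
By Lemmas \ref{lem:uv} and \ref{lem:GH} this regular solution has $\mathfrak e\le C\sqrt\delta$ for small $\delta$, and $-2\iint\chi G_xH_x=\sqrt{1-2\delta}\,\mu(\theta)$. Applying Lemma \ref{lem:L2} and letting $\delta\to0$, we get
\begin{equation}\label{eq:bern}
\limsup\frac1N\log\Eb_{\rho_\pm}\big[z^Qe^{N\langle\pi,\varphi\rangle}\big]\le\mu(\theta)+\iint\frac{l^1r^1}\gamma\,\varphi+\iint\frac{\varphi^2}{16\,\theta\,g_s\,g_{1-s}} .
\end{equation}

It remains to pass to the step configuration. Given $\theta\in(0,1)$, take
\[
\rho_-=1-\eps,\qquad\rho_+=\eps,\qquad z=(1-\theta)^{1/(1-2\eps)},\qquad\varphi_\eps=\varphi/(1-2\eps).
\]
Run this process and the process $\eta$ started from $O$ with the same clocks. Given the clocks, its mean occupation numbers are $\eps+(1-2\eps)\eta_t(i)$ and its mean current is $(1-2\eps)Q$. Jensen's inequality gives
\[
\Eb\big[(1-\theta)^Qe^{N\langle\pi,\varphi\rangle}\big]\le e^{C\eps N}\,\Eb_{\rho_\pm}\big[z^Qe^{N\langle\pi,\varphi_\eps\rangle}\big].
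\]
As $\eps\to0$, the parameter defined by \eqref{eq:theta} tends to $\theta$. Moreover $l^1r^1/\gamma$ tends boundedly to $A_1(B_0-\theta B_1)/\gamma$, which is $\rho_\theta$ by Lemma \ref{lem:uv}. Hence \eqref{eq:bern} implies \eqref{eq:key}.
\end{proof}

\end{document}
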